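\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,esint,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\tc}{\lceil t\rceil}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Doubly nonlinear fractional gradient flows]{Doubly nonlinear time fractional gradient flows: Well posedness, a sharp threshold, and numerics}
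\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34G25, 35R11, 47J35, 65J08, 65M15}
\keywords{Caputo derivative, doubly nonlinear equations, Finsler gradient flows, uniqueness, variable time stepping}

\begin{abstract}
We study gradient flows with memory and nonquadratic dissipation, $\nabla\Psi(D_c^\alpha u)+\partial\Phi(u)\ni f$, where $\Phi$ is an arbitrary convex, l.s.c.~energy. For $\alpha=1$ this problem can have several solutions, even if $\Psi$ is smooth and strongly convex. We prove that, for such $\Psi$ and every $\alpha\in(0,1)$, a solution starting in $D(\partial\Phi)$ exists, is unique and is stable, with no compactness or smoothness assumption on $\Phi$. More precisely, this holds if the Hessian of $\Psi$ is $\gamma$--H\"older with $\gamma>\alpha/(2-\alpha)$, whereas uniqueness can fail for every $\gamma<\alpha/(2-\alpha)$. For smooth, strongly convex Finsler norms we obtain uniqueness until the flow reaches a minimizer. When $f=0$ we also show that fractional minimizing movements converge on arbitrary partitions at the optimal rate $\tau^\alpha$, uniformly in time.
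\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fractional time derivatives are used to describe dissipative systems that remember their past. When such a system is driven by a convex energy, smooth or not, there is a satisfactory theory as long as the dissipation is the square of a Hilbert norm. This restriction excludes nonlinear viscosities, as well as steepest descent with respect to any other norm. Our aim is to find out what survives without it.

The problem is the following. Let $\mH$ be a separable Hilbert space, $\Phi:\mH\to\mR\cup\{+\infty\}$ a proper, convex and lower semicontinuous (l.s.c.) \emph{energy}, and $\Psi:\mH\to\mR$ a strongly convex \emph{dissipation potential}. We look for $u:[0,T]\to\mH$ such that
\begin{equation}\label{eq:flow}
\begin{dcases}
\nabla\Psi(D_c^\alpha u(t))+\partial\Phi(u(t))\ni f(t), & t\in(0,T],\\
u(0)=u_0,
\end{dcases}
\end{equation}
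where $\alpha\in(0,1)$ and, for smooth $u$, the Caputo derivative is
\[
D_c^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{u'(s)}{(t-s)^\alpha}\diff s .
\]

The case $\Psi=\frac12\|\cdot\|^2$ is treated in \cite{Gripenberg,Akagi,LiLiu,LS}; see \cite{AN,Nakajima} for nonconvex and time dependent energies. Our starting point is the work of Li and Salgado \cite{LS}. They construct solutions by a fractional minimizing movements scheme on arbitrary partitions, and derive an a posteriori error estimate. In terms of the maximal step $\tau$, they obtain the rate $\tau^{\alpha/2}$ for general energies, and $\tau^\alpha$ for smooth or quadratic ones. Uniqueness and error estimates in this theory come from the inequality $\frac12D_c^\alpha\|w\|^2\le\langle D_c^\alpha w,w\rangle$, applied to the difference of two solutions. This argument is lost when $\nabla\Psi$ is nonlinear.

For $\alpha=1$, \eqref{eq:flow} is the doubly nonlinear equation of Colli and Visintin \cite{CV}, and there the loss is serious. The general existence theorems rely on compactness \cite{CV,MRS,PRS}. The classical uniqueness results require one of the two operators to be linear and self adjoint \cite{CV}, or the energy to be smooth and uniformly convex \cite{MT}. Gradient flows of convex functions with respect to non-Euclidean norms are not contractive \cite{OS}, and the search for a weaker stability property is posed as an open problem in \cite{Ohta}. With a fractional derivative, the closest work we know of is \cite{ASS}. It concerns the other type of doubly nonlinear equation, where the nonlinearity is inside the time derivative, and has a linear principal part.

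We show that memory restores well posedness. Assume that the Hessian of $\Psi$ is $\gamma$--H\"older on bounded sets, that $u_0\in D(\partial\Phi)$, and that
\begin{equation}\label{eq:threshold}
\gamma>\frac{\alpha}{2-\alpha}.
\end{equation}
If the Hessian is Lipschitz, this holds for every $\alpha<1$. Our results are as follows.
\begin{enumerate}[1.]
\item For every energy $\Phi$ and every $f\in W^{2,\infty}(0,T;\mH)$, problem \eqref{eq:flow} has exactly one solution, and it depends on the data in a Lipschitz way (Theorems~\ref{thm:wp} and \ref{thm:forced}). No compactness is needed. If $f=0$, the stability constant is independent of $T$.
\item The exponent in \eqref{eq:threshold} is sharp. For every $\gamma<\alpha/(2-\alpha)$ there is an example in $\mR^6$, with $f=0$, that has two solutions. For $\alpha=1$ there is one with $\Psi\in C^\infty$ (Theorem~\ref{thm:counter}).
\item If $f=0$, fractional minimizing movements satisfy an a posteriori error estimate and converge at the optimal rate $\tau^\alpha$, with no relation between the time steps (Theorem~\ref{thm:error}). Even for quadratic $\Psi$ this doubles, for such data, the rate of \cite{LS}.
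\item Fractional gradient flows with respect to smooth, strongly convex Finsler norms are unique and stable until they reach a minimizer of the energy (Theorem~\ref{thm:finsler}).
\end{enumerate}

The proof has two parts. First, we find a monotone quantity that plays the role of the slope. It forces the velocity $D_c^\alpha u$ of every solution to be H\"older continuous for positive times and of finite quadratic variation, however irregular $\Phi$ is. Second, the difference $w$ of two solutions satisfies $\langle B(t)D_c^\alpha w,w\rangle\le0$, where $B$ is an averaged Hessian of $\Psi$. The Caputo derivative is coercive on $H^{\alpha/2}$, and under \eqref{eq:threshold} the first part allows us to freeze $B$ on a bounded number of intervals. This step uses sharp cutoffs in $H^{\alpha/2}$, so it requires $\alpha<1$.

Some limitations should be stated. Our data are more regular than those of \cite{LS}; Remark~\ref{rem:rough} shows that continuity of $f$ would not suffice. We do not decide the case of equality in \eqref{eq:threshold}. Finally, nonquadratic potentials $\int_\Omega\psi(v)\diff x$ are not twice differentiable on $L^2(\Omega)$. Our regularity theorem applies to them when they satisfy (A1) below, but our uniqueness theorem does not.

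The paper is organized as follows. Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:stab} proves the stability estimate on which everything rests. The discretization is studied in Section~\ref{sec:deconv}. Section~\ref{sec:theory} contains regularity and well posedness, and Section~\ref{sec:numerics} the error analysis and the case of Finsler norms. Up to that point $f=0$. Forcing terms are added in Section~\ref{sec:forced}, and Section~\ref{sec:counter} presents the counterexamples.

\section{Notation and preliminaries}\label{sec:notation}

The space $\mH$ is real, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We write $\chi_I$ for the characteristic function of $I$, and $c,C$ for positive constants that may vary from line to line. A partition $\mP=\{0=t_0<\dots<t_N=T\}$ has cells $(t_{n-1},t_n]$, steps $\tau_n=t_n-t_{n-1}$, and $\tau=\max_n\tau_n$. For $t$ in the $n$--th cell we set $\tc=t_n$.

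\subsection{Energies and dissipation potentials}
We always assume that $u_0\in D(\partial\Phi)$, and we fix $\xi_0\in\partial\Phi(u_0)$. The hypotheses on $\Psi$ are:
\begin{enumerate}
\item[(A1)] $\Psi\in C^1(\mH)$, $\Psi(0)=0$, $\nabla\Psi(0)=0$, and $\Psi-\frac m2\|\cdot\|^2$ is convex for some $m>0$.
\item[(A2)] $\Psi\in C^2(\mH)$ and, for some $\gamma\in(0,1]$, the Hessian $D^2\Psi$ is $\gamma$--H\"older in the operator norm on bounded sets.
\end{enumerate}
Condition (A1) is in force throughout. Both conditions hold, with $\gamma=1$, for $\Psi(v)=\int_\Omega(\frac12|\nabla v|^2+\frac14|v|^4)\diff x$ on $H^1_0(\Omega;\mR^n)$, where $\Omega\subset\mR^3$ is a bounded domain.

Let $\Psi^*$ be the convex conjugate of $\Psi$. The Bregman distance satisfies
\begin{equation}\label{eq:breg}
\fD(a,b)=\Psi(a)+\Psi^*(\nabla\Psi(b))-\langle\nabla\Psi(b),a\rangle\ge\frac m2\|a-b\|^2,\qquad \fD(b,b)=0 .
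\end{equation}
In particular $\Psi^*(\nabla\Psi(b))\ge\frac m2\|b\|^2$. We set $S_0=\Psi^*(-\xi_0)\le\|\xi_0\|^2/(2m)$.

\subsection{The Caputo derivative}
Let $g(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $G(t)=t^\alpha/\Gamma(1+\alpha)$ for $t>0$, and $g=G=0$ for $t\le0$. If $y=y_0+g*d$, where $d\in L^1(0,T;\mH)$ is extended by zero, we write $D_c^\alpha y=d$. Thus $y=y_0$ for negative times. If $d$ is bounded, then $y$ is $\alpha$--H\"older with constant $C\|d\|_{L^\infty}$.

We need two elementary facts. First,
\begin{equation}\label{eq:G}
G(r)-G(s)\le\alpha^{-1}(r-s)g(r),\qquad s<r,\quad r>0 .
\end{equation}
Second, for $s\ge0$ the quotient $g'(r-s)/g(r)=-(1-\alpha)\left(\frac r{r-s}\right)^{1-\alpha}\frac1{r-s}$ increases with $r>s$. In other words,
\begin{equation}\label{eq:convex}
\text{for $r>s\ge0$, \ $g(r-s)$ is a convex and decreasing function of $G(r)$.}
\end{equation}

Marchaud's formula \cite[Lemma 6.1 and Theorem 13.1]{SKM} states that, if $d\in L^p(0,T;\mH)$ with $1\le p<\infty$, then
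\begin{equation}\label{eq:marchaud}
d(t)=\lim_{\varepsilon\downarrow0}\frac{\alpha}{\Gamma(1-\alpha)}\int_\varepsilon^\infty\frac{y(t)-y(t-\rho)}{\rho^{1+\alpha}}\diff\rho\qquad\text{in }L^p(0,T;\mH).
\end{equation}
The truncated expression is the convolution of $d$ with a one sided approximate identity. Hence, if $d$ is bounded, the formula also holds at every point where $d$ is left continuous.

Finally, for $h>0$, consider the probability density $P_h(\rho)=\frac{\sin\pi\alpha}{\pi}\frac{h^\alpha}{\rho^\alpha(\rho+h)}$ on $(0,\infty)$. A Beta integral gives $(g*P_h)(r)=g(r+h)$ for $r>0$. This yields the classical Poisson formula: for bounded $d$ and $t\ge0$,
\begin{equation}\label{eq:poisson}
y(t+h)=\int_0^\infty y(t-\rho)P_h(\rho)\diff\rho+\int_t^{t+h}g(t+h-s)d(s)\diff s .
\end{equation}

\subsection{The space $H^{\alpha/2}$}
For $w\in H^{\alpha/2}(\mR;\mH)$ we set
\[
[w]^2=\iint_{\mR^2}\frac{\|w(t)-w(s)\|^2}{|t-s|^{1+\alpha}}\diff s\diff t,
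\]
and for $w$ defined on $(0,T)$ we write $[w]_T=[\chi_{(0,T)}w]$. This is finite if $w$ is $\alpha$--H\"older. Since $\alpha/2<1/2$, the Hardy and Sobolev inequalities hold in the form
\begin{gather}
\int_\mR|t|^{-\alpha}\|w\|^2\diff t+\|w\|_{L^{2/(1-\alpha)}(\mR;\mH)}^2\le C[w]^2,\label{eq:hardy}\\
\int_a^b\frac{\|w\|^2}{(t-a)^{\alpha}}\diff t\le C\iint_{(a,b)^2}\frac{\|w(t)-w(s)\|^2}{|t-s|^{1+\alpha}}\diff s\diff t+\frac{C}{(b-a)^\alpha}\int_a^b\|w\|^2\diff t,\label{eq:lochardy}
\end{gather}
with $C=C(\alpha)$. These are the scalar inequalities \cite[Section 1.4]{Grisvard}, rescaled and applied to $\|w\|$.

Using the unitary Fourier transform $\mathcal F$, define $\fa(w,\varphi)=\operatorname{Re}\int_\mR(i\omega)^\alpha\langle\mathcal Fw,\mathcal F\varphi\rangle\diff\omega$. Since $\operatorname{Re}(i\omega)^\alpha=\cos(\pi\alpha/2)|\omega|^\alpha$ we have, as in \cite{ER},
\begin{equation}\label{eq:coercive}
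|\fa(w,\varphi)|\le C[w][\varphi],\qquad \fa(w,B_0w)\ge c\,m[w]^2
\end{equation}
for every bounded symmetric operator $B_0\ge m$ that does not depend on time. If $w=w_0+g*z$ with $z$ bounded, and $\varphi\in H^{\alpha/2}(\mR;\mH)$ vanishes outside $(0,b)$, then
\begin{equation}\label{eq:form}
\fa(\chi_{(0,b)}w,\varphi)=\int_0^b\Big\langle z(t)+\frac{t^{-\alpha}}{\Gamma(1-\alpha)}w_0,\varphi(t)\Big\rangle\diff t .
\end{equation}
For $\varphi\in C_c^\infty((0,b);\mH)$ this holds because $(i\omega)^\alpha$ is the symbol of the Riemann--Liouville derivative. The general case follows by density and \eqref{eq:hardy}.

\section{A stability estimate}\label{sec:stab}

\subsection{Regular velocities}
We treat exact and discrete velocities together. In the \emph{continuous case} there is no partition, and we put $\tc=t$ and $\tau=0$. In the \emph{discrete case} a partition is given, the functions $v$ and $S$ below are constant on its cells, and the measure $\mu$ is carried by its nodes.

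\begin{Definition}[regular velocity]
A measurable function $v:(0,T]\to\mH$ is \emph{$K$--regular} if $\|v\|_{L^\infty}\le K$ and there is a measure $\mu\ge0$ on $(0,T)$, of mass at most $K^2$, such that
\begin{equation}\label{eq:reg}
\|v(t)-v(s)\|^2\le\mu((s,t))\Big(1-\frac s\tc\Big)^{1-\alpha}
\end{equation}
for all $s<t$ in a set of full measure.
\end{Definition}

\begin{Lemma}[criterion]\label{lem:crit}
Let $v$ be bounded, $S$ be bounded and nonincreasing, and $\mG\subset(0,T)$ have full measure. Assume that
\begin{equation}\label{eq:camp}
\int_s^rg(r-x)\|v(x)-v(s)\|^2\diff x\le(S(s)-S(r))(G(r)-G(s))
\end{equation}
whenever $s\in\mG$, $s<r$, and $r\in\mG$ (continuous case) or $r\in\mP$ (discrete case). Then \eqref{eq:reg} holds with $\mu=-C\,\mathrm dS$, where $C=C(\alpha)$.
\end{Lemma}
\begin{proof}
From $g(r-x)\ge g(r-s)$ and \eqref{eq:G} we get
\[
\fint_s^r\|v(x)-v(s)\|^2\diff x\le X(s)^2,\qquad X(s)^2=\alpha^{-1}(S(s)-S(r))(1-s/r)^{1-\alpha}.
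\]
Let $r$ be a left Lebesgue point of $v$; in the discrete case every node is one. Starting from $s_0=s$, choose $s_{k+1}\in\mG\cap(\frac{s_k+r}2,r)$ with $\|v(s_{k+1})-v(s_k)\|^2\le2X(s_k)^2$. Then $X(s_k)\le2^{-k(1-\alpha)/2}X(s)$. Moreover $v(s_k)\to v(r)$, because $v(s_k)$ is within $X(s_k)$ of the mean of $v$ over $(s_k,r)$. Summing gives $\|v(r)-v(s)\|\le CX(s)$. It remains to take $r=\tc$ and to discard the discontinuity points of $S$.
\end{proof}

\begin{Lemma}[limits]\label{lem:limit}
Let $v_k$ be $K$--regular, with maximal steps $\tau^{(k)}\to0$. If $u_k=u_0+g*v_k$ converges uniformly to $u$, then $v_k$ converges a.e.~to a bounded function $v$, and $u=u_0+g*v$.
\end{Lemma}
\begin{proof}
The primitives $\int_0^tv_k\diff s=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}(u_k(s)-u_0)\diff s$ converge uniformly. By \eqref{eq:reg}, for a.e.~$t$ and $0<h<t$, the value $v_k(t)$ is within $K((h+\tau^{(k)})/t)^{(1-\alpha)/2}$ of the mean of $v_k$ over $(t-h,t)$. Hence $v_k(t)$ is a Cauchy sequence, and dominated convergence concludes the proof.
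\end{proof}

The next estimate is the source of condition \eqref{eq:threshold}.

\begin{Lemma}[multiplier]\label{lem:mult}
Let $\alpha/(2-\alpha)<\gamma\le\alpha$, let $v$ satisfy \eqref{eq:reg}, and let $I\subset(0,T)$ be an open interval. Then, with $C=C(\alpha,\gamma)$, every $w\in H^{\alpha/2}(\mR;\mH)$ satisfies
\[
\iint_{s,t\in I,\ s<t}\frac{\|v(t)-v(s)\|^{2\gamma}}{(t-s)^{1+\alpha}}\|w(t)\|^2\diff s\diff t\le C\mu(I)^\gamma[w]^2 .
\]
\end{Lemma}
\begin{proof}
Replace $\mu$ by its restriction to $I$, let $\varepsilon=\mu(I)$, and define
\[
\Omega(t)=\int_0^\infty\Big(\mu((t-h,t))\min\{1,h/t\}^{1-\alpha}\Big)^\gamma\frac{\diff h}{h^{1+\alpha}},\qquad t>0 .
\]
We first show that
\begin{equation}\label{eq:Omega}
\int_0^\infty\Omega\|w\|^2\diff t\le C\varepsilon^\gamma[w]^2 .
\end{equation}
The range $h>t/2$ contributes at most $C\varepsilon^\gamma t^{-\alpha}$ to $\Omega(t)$, and this is handled by \eqref{eq:hardy}. In the remaining range we substitute $h=\theta t$. Since $\kappa=\gamma(2-\alpha)-\alpha>0$, Jensen's inequality shows that its contribution is
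\[
t^{\gamma-\alpha}\int_0^{1/2}\Big(\frac{\mu((t-\theta t,t))}{\theta t}\Big)^\gamma\theta^{\kappa-1}\diff\theta\le Ct^{\gamma-\alpha}E(t)^\gamma,
\]
where $E(t)=\int_0^{1/2}(\theta t)^{-1}\mu((t-\theta t,t))\,\theta^{\kappa-1}\diff\theta$. By Fubini's theorem,
\[
\int_0^\infty E\diff t=\varepsilon\int_0^{1/2}|\ln(1-\theta)|\,\theta^{\kappa-2}\diff\theta\le C\varepsilon .
\]
Now H\"older's inequality and \eqref{eq:hardy} give
\[
\int_0^\infty t^{\gamma-\alpha}E^\gamma\|w\|^2\le\Big(\int_0^\infty t^{-\alpha}\|w\|^2\Big)^{1-\gamma/\alpha}\Big(\|E\|_{L^1}^\alpha\|w\|^2_{L^{2/(1-\alpha)}}\Big)^{\gamma/\alpha}\le C\varepsilon^\gamma[w]^2,
\]
which proves \eqref{eq:Omega}.

If $\tc-s\le2(t-s)$, then $1-s/\tc\le2\min\{1,(t-s)/t\}$. Such pairs $(s,t)$ are therefore covered by \eqref{eq:Omega}, and this settles the continuous case.

In the discrete case there remain the pairs with $t\in(t_{n-1},t_n]$ and $t-s<t_n-t$. We may assume that $s\le t_{n-1}$, since otherwise $v(s)=v(t)$. Then $s>t_{n-1}-\tau_n$, and $\|v(t)-v(s)\|^{2\gamma}\le CA_n$ with
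\[
A_n=\Big(\mu((t_{n-1}-\tau_n,t_{n-1}])\,(\tau_n/t_n)^{1-\alpha}\Big)^\gamma .
\]
After integration in $s$, these pairs contribute at most $C\sum_nA_n\int_{t_{n-1}}^{t_n}(t-t_{n-1})^{-\alpha}\|w\|^2\diff t$. We apply \eqref{eq:lochardy} on each cell. For the double integrals we use $A_n\le\varepsilon^\gamma$. For the other terms we use that $A_n\tau_n^{-\alpha}\le C\Omega(t)$ on the $n$--th cell, as one sees by keeping only $h\in(2\tau_n,3\tau_n)$ in $\Omega$. Estimate \eqref{eq:Omega} finishes the proof.
\end{proof}

\subsection{Comparison of two trajectories}
The following result replaces contractivity.

\begin{Proposition}[stability]\label{prop:stab}
Assume \textup{(A1)}, \textup{(A2)} and \eqref{eq:threshold}. Let $v$ and $\wt v$ be $K$--regular, each either continuous or discrete with its own partition. Let $u=u_0+g*v$ and $\wt u=\wt u_0+g*\wt v$ satisfy
\begin{equation}\label{eq:mono}
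\langle\nabla\Psi(v)-\nabla\Psi(\wt v),u-\wt u\rangle\le\mE\quad\text{a.e.~in }(0,T),
\end{equation}
where $0\le\mE\in L^1(0,T)$. Then
\begin{equation}\label{eq:stab}
[u-\wt u]_T^2\le C\big(T^{1-\alpha}\|u_0-\wt u_0\|^2+\|\mE\|_{L^1}\big).
\end{equation}
If $u_0=\wt u_0$, then also $\|u-\wt u\|_{L^\infty}\le C\|\mE\|_{L^1}^{\alpha/(1+\alpha)}$. The constants depend only on $\alpha$, $\Psi$ and $K$.
\end{Proposition}
\begin{proof}
By lowering $\gamma$ we may assume that $\gamma\le\alpha$. Set $w=u-\wt u$, $w_0=w(0)$, $z=v-\wt v$, and
\[
B(t)=\int_0^1D^2\Psi\big(\theta v(t)+(1-\theta)\wt v(t)\big)\diff\theta .
\]
Then \eqref{eq:mono} reads $\langle z,Bw\rangle\le\mE$. We use (A2) only through the bounds
\begin{equation}\label{eq:B}
m\le B(t)\le M,\qquad\|B(t)-B(s)\|\le M\big(\|v(t)-v(s)\|^\gamma+\|\wt v(t)-\wt v(s)\|^\gamma\big).
\end{equation}

Let $\mu,\wt\mu$ be the measures in \eqref{eq:reg}. Given $\varepsilon\in(0,1]$, there are points $0=s_0<\dots<s_J=T$, with $J\le1+2K^2/\varepsilon$, such that each open interval $I_j=(s_{j-1},s_j)$ satisfies $(\mu+\wt\mu)(I_j)\le\varepsilon$. Indeed, it suffices to take each $s_j$ as large as possible.

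Let $w_j=\chi_{I_j}w$. Let $B_j$ be the value of $B$ at a point of $I_j$ that is admissible in \eqref{eq:reg} for both velocities, and put $R=B-B_j$. Then $\|R\|\le C\varepsilon^{\gamma/2}$ a.e.~in $I_j$. For $s<t$ in $I_j$ we write
\[
R(t)w(t)-R(s)w(s)=(R(t)-R(s))w(t)+R(s)(w(t)-w(s)),
\]
and we apply Lemma~\ref{lem:mult} to the first term. The second term, and the pairs with only one point in $I_j$, are controlled by the bound on $\|R\|$. Thus $[Rw_j]\le C\varepsilon^{\gamma/2}[w_j]$. In view of \eqref{eq:coercive} we can fix $\varepsilon=\varepsilon(\alpha,\gamma,m,M)$ so that
\[
\fa(w_j,Bw_j)\ge c[w_j]^2,\qquad[Bw_j]\le C[w_j].
\]

Let $W_j=\chi_{(0,s_j)}w=W_{j-1}+w_j$. By \eqref{eq:form} and \eqref{eq:hardy},
\[
\fa(W_j,Bw_j)\le\|\mE\|_{L^1}+C\|w_0\|\int_0^Tt^{-\alpha}\|w_j\|\diff t\le\|\mE\|_{L^1}+CT^{\frac{1-\alpha}2}\|w_0\|[w_j].
\]
Since $|\fa(W_{j-1},Bw_j)|\le C[W_{j-1}][w_j]$, it follows that
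\[
[W_j]^2\le C\big([W_{j-1}]^2+T^{1-\alpha}\|w_0\|^2+\|\mE\|_{L^1}\big).
\]
Starting from $W_0=0$, we obtain \eqref{eq:stab} after $J$ steps.

Finally, let $w_0=0$ and $A=\|w\|_{L^\infty}$. The function $w$ is $\alpha$--H\"older and vanishes at $0$, so $\|w\|\ge A/2$ on a subinterval of $(0,T)$ of length $cA^{1/\alpha}$. By \eqref{eq:hardy}, $A^{(1+\alpha)/\alpha}\le C\|w\|_{L^{2/(1-\alpha)}(0,T;\mH)}^2\le C[w]_T^2$.
\end{proof}

\section{Deconvolutional discretization}\label{sec:deconv}

\subsection{The scheme}
Given a partition and values $y_0,\dots,y_N$, there is exactly one function $y$ with $y(t_n)=y_n$ whose Caputo derivative is constant on each cell. We call it the \emph{interpolant} of these values. The following property is due to Li and Salgado \cite[Section 3.3]{LS}; we include a short proof.

\begin{Lemma}[positivity]\label{lem:pos}
The interpolant $y(t)$ is a convex combination of $y_0,\dots,y_N$, with weights that depend only on $\alpha$, $t$ and $\mP$.
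\end{Lemma}
\begin{proof}
Interpolation is linear and preserves constants, so we only need to show that it preserves nonnegativity. Use \eqref{eq:poisson} at $t=t_{n-1}$, once with $h=\tau_n$ and once with $h=\theta\tau_n$, where $\theta\in(0,1)$. Eliminating the value of $D_c^\alpha y$ on the $n$--th cell gives
\[
y(t_{n-1}+\theta\tau_n)=\theta^\alpha y_n+\int_0^\infty y(t_{n-1}-\rho)\big(P_{\theta\tau_n}-\theta^\alpha P_{\tau_n}\big)(\rho)\diff\rho .
\]
The kernel is nonnegative, and the claim follows by induction on $n$.
\end{proof}

The fractional minimizing movements scheme for \eqref{eq:flow}, with $f=0$, seeks a function $\ol V$, equal to $V_n$ on the $n$--th cell, such that
\begin{equation}\label{eq:scheme}
\wh U=u_0+g*\ol V,\qquad U_n=\wh U(t_n),\qquad\eta_n=\nabla\Psi(V_n),\qquad-\eta_n\in\partial\Phi(U_n).
\end{equation}
We have $U_n=Z_n+G(\tau_n)V_n$, where $Z_n$ is known from the previous steps. Hence $U_n$ is the unique minimizer of the strongly convex functional
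\[
w\mapsto\Phi(w)+G(\tau_n)\Psi\Big(\frac{w-Z_n}{G(\tau_n)}\Big),
\]
and the scheme is well defined. For quadratic $\Psi$ it is the scheme of \cite{LiLiu,LS}.

\subsection{A priori bounds}

\begin{Lemma}[discrete regularity]\label{lem:dreg}
For every partition, $\ol V$ is $K$--regular with $K=C(\alpha)\|\xi_0\|/m$. Moreover, $\Phi(\wh U)\le\Phi(u_0)$.
\end{Lemma}
\begin{proof}
Set
\[
\sigma_n=G(t_n),\qquad H_n=\Phi(U_n)-\Phi(u_0)+(g*\Psi(\ol V))(t_n),\qquad S_n=\frac{H_{n-1}-H_n}{\sigma_n-\sigma_{n-1}} .
\]
Since $H_0=0$ and $H_1\ge\sigma_1(\langle\xi_0,V_1\rangle+\Psi(V_1))\ge-\sigma_1S_0$, we have $S_1\le S_0$.

Fix $n\ge1$. The function $d=\fD(\ol V,V_n)$ is nonnegative and vanishes on the $n$--th cell. Put $y^-=g*(\chi_{(0,t_{n-1})}d)$ and $y^+=g*(\chi_{(t_n,T)}d)$. The inequality $\Phi(U_i)-\Phi(U_n)\ge-\langle\eta_n,U_i-U_n\rangle$ and \eqref{eq:breg} give, for all $i$,
\begin{equation}\label{eq:dtouch}
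H_i-H_n\ge-\Psi^*(\eta_n)(\sigma_i-\sigma_n)+y^-(t_i)-y^-(t_n)+y^+(t_i).
\end{equation}
By \eqref{eq:convex}, $y^-(r)$ is a convex and nonincreasing function of $G(r)$ for $r\ge t_{n-1}$. The choice $i=n-1$ yields
\[
\Psi^*(\eta_n)-S_n\le\frac{y^-(t_n)-y^-(t_{n-1})}{\sigma_n-\sigma_{n-1}}\le0 .
\]
For $i>n$, convexity then implies $y^-(t_i)-y^-(t_n)\ge(\Psi^*(\eta_n)-S_n)(\sigma_i-\sigma_n)$, so \eqref{eq:dtouch} gives
\[
H_i-H_n\ge-S_n(\sigma_i-\sigma_n)+y^+(t_i).
\]
Taking $i=n+1$ we see that $S_{n+1}\le S_n$. Consequently $H_i-H_n\le-S_i(\sigma_i-\sigma_n)$, and
\[
y^+(t_i)\le(S_n-S_i)(\sigma_i-\sigma_n),\qquad\tfrac m2\|V_n\|^2\le\Psi^*(\eta_n)\le S_n\le S_0 .
\]
Hence \eqref{eq:camp} holds for $\ol V$, with $S=2S_n/m$ on the $n$--th cell, and Lemma~\ref{lem:crit} applies. Finally, $S_n\ge0$ gives $H_n\le0$, so that $\Phi(U_n)\le\Phi(u_0)$. The last claim follows from Lemma~\ref{lem:pos}.
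\end{proof}

\subsection{The error estimator}
Following \cite{NSV,LS} we define, on the $n$--th cell, the computable quantity
\begin{equation}\label{eq:est}
\mE_\mP(t)=\Phi(\wh U(t))-\Phi(U_n)+\langle\eta_n,\wh U(t)-U_n\rangle\ge0 .
\end{equation}
With this notation, \eqref{eq:scheme} implies
\begin{equation}\label{eq:devi}
\langle\nabla\Psi(\ol V(t)),\wh U(t)-w\rangle+\Phi(\wh U(t))-\Phi(w)\le\mE_\mP(t),\qquad\forall w\in\mH .
\end{equation}
As in \cite{NSV}, we bound the estimator by the increments of a monotone sequence.

\begin{Lemma}[bound on $\mE_\mP$]\label{lem:est}
For every partition, $\|\mE_\mP\|_{L^1(0,T)}\le C(\alpha)S_0\tau^{1+\alpha}$.
\end{Lemma}
\begin{proof}
Continue the partition and the scheme beyond $T$ with steps of size $\tau$. Let $\wh\Phi$ be the interpolant of the values $\Phi(U_j)$. Let $\ol L=-D_c^\alpha\wh\Phi-\Psi(\ol V)$, with value $L_j$ on the $j$--th cell. Notice that $L_1=S_1\le S_0$.

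Fix $n$ and set $y=\wh\Phi-\Phi(U_n)+\langle\eta_n,\wh U-U_n\rangle$. Lemma~\ref{lem:pos} gives $\Phi(\wh U)\le\wh\Phi$. Therefore $y\ge0$ everywhere, $y(t_n)=0$, and $\mE_\mP\le y$ on the $n$--th cell. On the $j$--th cell, $D_c^\alpha y$ equals
\[
d_j=\Psi^*(\eta_n)-L_j-\fD(V_j,V_n).
\]
In particular $d_j-d_n\le L_n-L_j$. By \eqref{eq:marchaud},
\[
d_n=-\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty y(t_n-\rho)\rho^{-1-\alpha}\diff\rho\le0,
\]
so that $L_n\ge\Psi^*(\eta_n)\ge0$. We insert these facts in \eqref{eq:poisson} at $t=t_n$, and use $y(t_n+h)\ge0$. The result is
\begin{equation}\label{eq:Q}
\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{h^{1+\alpha}\,y(t_n-\rho)}{\rho^{1+\alpha}(\rho+h)}\diff\rho\le\int_{t_n}^{t_n+h}g(t_n+h-s)(L_n-\ol L(s))\diff s .
\end{equation}
The choice $h=\tau_{n+1}$ shows that $L_{n+1}\le L_n$. Thus $\nu=\sum_j(L_j-L_{j+1})\delta_{t_j}$ is a nonnegative measure of mass at most $S_0$. The choice $h=\tau_n$, keeping only $\rho<\tau_n$ on the left of \eqref{eq:Q}, gives
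\[
\int_{t_{n-1}}^{t_n}\mE_\mP\diff t\le C\tau_n^{1+\alpha}\nu([t_n,t_n+\tau_n)).
\]
For fixed $x$, the cells for which $x\in[t_n,t_n+\tau_n)$ lie in $(x-2\tau,x]$, so their lengths add up to at most $2\tau$. Summing over $n$ proves the claim.
\end{proof}

\section{Doubly nonlinear fractional gradient flows: Theory}\label{sec:theory}

\begin{Definition}[strong solution]
A function $u=u_0+g*v$ is a strong solution of \eqref{eq:flow} if $v$ and $\nabla\Psi(v)$ belong to $L^2(0,T;\mH)$, and $f(t)-\nabla\Psi(v(t))\in\partial\Phi(u(t))$ for a.e.~$t\in(0,T)$.
\end{Definition}

For quadratic $\Psi$ these are the energy solutions of \cite{LS}. In this section and the next one, $f=0$.

\subsection{A monotone slope}
The functional below is a Bregman version of Levin's Lyapunov functional \cite{Levin}. Step 1 of the proof is a form of the convexity identity for convolution operators \cite[Chapter 18]{GLS}. Step 2 is modeled on the monotonicity of the slope along classical gradient flows \cite[Section 2.4]{AGS}.

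\begin{Theorem}[regularity]\label{thm:reg}
Assume only \textup{(A1)}. Let $u$ be any strong solution, $v=D_c^\alpha u$ and $\eta=\nabla\Psi(v)$. Then
\[
S(t)=\Psi^*(\eta(t))+\frac1{g(t)}\int_0^t|g'(t-s)|\,\fD(v(s),v(t))\diff s
\]
agrees a.e.~with a nonincreasing function bounded by $S_0$, and $v$ is $K$--regular with $K=C(\alpha)\|\xi_0\|/m$. In particular, $v$ has a representative that is continuous on $[0,T]$ and locally $\frac{1-\alpha}2$--H\"older on $(0,T]$. For it, the inclusion in \eqref{eq:flow} holds at every $t\in[0,T]$.
\end{Theorem}
\begin{proof}
Let $H=\Phi(u)-\Phi(u_0)+g*\Psi(v)$, which vanishes for negative times. It is integrable, because $0\le\Psi(v)\le\langle\eta,v\rangle$ and $\langle\xi_0,u-u_0\rangle\le\Phi(u)-\Phi(u_0)\le-\langle\eta,u-u_0\rangle$. For $t\in(0,T)$ put $d_t(s)=\fD(v(s),v(t))$ and
\[
Y_t=g*\Psi(v)-\langle\eta(t),g*v\rangle=g*d_t-\Psi^*(\eta(t))\,G .
\]
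Since $-\eta(t)\in\partial\Phi(u(t))$, we have
\begin{equation}\label{eq:touch}
H(r)-H(t)\ge Y_t(r)-Y_t(t)
\end{equation}
for all $t\in(0,T)$ and $r<T$ outside a fixed null set. We use this first for $r<t$, and then for $r>t$.

\emph{Step 1: an energy inequality.} For $0\le\varepsilon<\ell$ define
\[
\Lambda_{\varepsilon,\ell}y(t)=(1-\alpha)\ell^{\alpha-1}\int_\varepsilon^\ell\frac{y(t-\rho)-y(t)}{\rho^{1+\alpha}}\diff\rho .
\]
By \eqref{eq:marchaud}, if $d\in L^p$ then $\Lambda_{\varepsilon,\ell}(g*d)\to b_\ell*d-c_\ell d$ in $L^p$ as $\varepsilon\downarrow0$. Here $c_\ell$ is a constant and
\[
b_\ell(r)=(1-\alpha)\ell^{\alpha-1}\int_\ell^\infty\frac{g(r)-g(r-\rho)}{\rho^{1+\alpha}}\diff\rho .
\]
Clearly $b_\ell(r)>0$ for $0<r<\ell$. The same integral taken over $(0,\infty)$ is zero for $r>0$, because the Riemann--Liouville derivative of $g$ vanishes there. Hence, for $r>\ell$, the convexity of $g$ gives $b_\ell(r)=\Lambda_{0,\ell}g(r)\ge|g'(r)|$.

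By \eqref{eq:touch}, $\Lambda_{\varepsilon,\ell}H(t)\ge(\Lambda_{\varepsilon,\ell}Y_t)(t)$. We let $\varepsilon\downarrow0$, using $\Psi(v)\in L^1$, $v,\eta\in L^2$ and $d_t(t)=0$. The right hand side converges in $L^1(0,T)$ to
\[
(b_\ell*d_t)(t)+\Psi^*(\eta(t))\big(-\Lambda_{0,\ell}G(t)\big).
\]
Both terms are nonnegative, and the lower limit of their sum as $\ell\downarrow0$ is at least $g(t)S(t)$. Now test with $0\le\varphi\in C_c^\infty(-\infty,T)$. The adjoint of $\Lambda_{\varepsilon,\ell}$ applied to $\varphi$ tends uniformly to $\varphi'$ as $\varepsilon\downarrow0$ and then $\ell\downarrow0$. By Fatou's lemma, $\int H\varphi'\ge\int_0^TgS\varphi$. Therefore, at Lebesgue points $0<t<r<T$ of $H$,
\begin{equation}\label{eq:energy}
\int_t^rgS\diff s\le H(t)-H(r),\qquad\int_0^rgS\diff s\le-H(r)\le S_0G(r).
\end{equation}
The last inequality follows from $H\ge g*(\langle\xi_0,v\rangle+\Psi(v))$. In particular, $S$ is locally integrable in $(0,T)$.

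\emph{Step 2: monotonicity.} For $s<t<r$, property \eqref{eq:convex} gives
\[
g(r-s)-g(t-s)\ge\frac{g'(t-s)}{g(t)}(G(r)-G(t)).
\]
Thus \eqref{eq:touch} implies $H(r)-H(t)\ge-S(t)(G(r)-G(t))+\int_t^rg(r-s)d_t(s)\diff s$. Together with \eqref{eq:energy} we obtain, for $t<r$ in a set of full measure,
\begin{equation}\label{eq:key}
0\le\int_t^rg(r-s)d_t(s)\diff s\le\int_t^r(S(t)-S(s))g(s)\diff s .
\end{equation}
Take $r=t+h$ and multiply by $2/h^2$. As $h\downarrow0$ the right hand side tends to $-gS'$ in the sense of distributions. So $S$ agrees a.e.~with a nonincreasing function, and \eqref{eq:energy} gives $S(0+)\le S_0$.

It follows that $\frac m2\|v\|^2\le S\le S_0$, and that \eqref{eq:key} implies \eqref{eq:camp} with $2S/m$ in place of $S$. By Lemma~\ref{lem:crit}, $v$ is $K$--regular. The remaining claims follow from \eqref{eq:reg} and the closedness of $\partial\Phi$.
\end{proof}

\subsection{Existence and uniqueness}
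We can now prove the main result.

\begin{Theorem}[well posedness]\label{thm:wp}
Let $\alpha\in(0,1)$, and let $\Psi$ satisfy \textup{(A1)} and \textup{(A2)} with $\gamma>\alpha/(2-\alpha)$. For every proper, convex, l.s.c.~energy $\Phi$ and every $u_0\in D(\partial\Phi)$, problem \eqref{eq:flow} with $f=0$ has a unique strong solution $u$. If $\wt u$ is the solution starting from $\wt u_0$, and $\wt\xi_0\in\partial\Phi(\wt u_0)$, then
\begin{equation}\label{eq:dep}
\fint_0^T\|u-\wt u\|^2\diff t+T^{\alpha-1}[u-\wt u]_T^2\le C\|u_0-\wt u_0\|^2 .
\end{equation}
The constant depends only on $\alpha$, $\Psi$ and a bound for $\|\xi_0\|+\|\wt\xi_0\|$. In particular, it is independent of $T$.
\end{Theorem}
\begin{proof}
By the monotonicity of $\partial\Phi$, any two strong solutions satisfy \eqref{eq:mono} with $\mE=0$. By Theorem~\ref{thm:reg} their velocities are $K$--regular. Proposition~\ref{prop:stab} and \eqref{eq:hardy} give \eqref{eq:dep}, and hence uniqueness.

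For existence, take partitions $\mP_k$ whose maximal steps tend to zero, with discrete solutions $\wh U_k=u_0+g*\ol V_k$. Write \eqref{eq:devi} for $\mP_k$ with $w=\wh U_l(t)$, exchange $k$ and $l$, and add. This gives \eqref{eq:mono} with $\mE=\mE_{\mP_k}+\mE_{\mP_l}$. By Lemmas~\ref{lem:dreg} and \ref{lem:est} and Proposition~\ref{prop:stab}, $\wh U_k$ is a Cauchy sequence in $C([0,T];\mH)$. Let $u$ be its limit. By Lemma~\ref{lem:limit}, $u=u_0+g*v$, where $v$ is bounded and $\ol V_k\to v$ a.e. We have $-\nabla\Psi(\ol V_k(t))\in\partial\Phi(\wh U_k(\tc))$, with $\tc$ taken in $\mP_k$, and $\wh U_k(\tc)\to u(t)$. Since $\partial\Phi$ is closed, $u$ is a strong solution.
\end{proof}

\begin{Remark}[compact sublevels]\label{rem:compact}
Suppose that bounded subsets of the sublevel sets of $\Phi$ are relatively compact, as they are in finite dimensions. By Lemma~\ref{lem:dreg} and the Arzel\`a--Ascoli theorem, a subsequence of $\wh U_k$ converges uniformly. The argument above then gives existence under (A1) alone.
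\end{Remark}

\section{Doubly nonlinear fractional gradient flows: Numerics}\label{sec:numerics}

\subsection{Error analysis}

\begin{Theorem}[error estimates]\label{thm:error}
In the setting of Theorem~\ref{thm:wp}, let $\mP$ be any partition and let $\wh U$ solve \eqref{eq:scheme}. Then we have the a posteriori estimates
\[
[u-\wh U]_T^2\le C\|\mE_\mP\|_{L^1(0,T)},\qquad\|u-\wh U\|_{L^\infty(0,T;\mH)}\le C\|\mE_\mP\|_{L^1(0,T)}^{\alpha/(1+\alpha)},
\]
and the a priori estimates
\[
[u-\wh U]_T\le C\tau^{(1+\alpha)/2},\qquad\|u-\wh U\|_{L^\infty(0,T;\mH)}\le C\tau^\alpha .
\]
The constants depend only on $\alpha$, $\Psi$ and a bound for $\|\xi_0\|$.
\end{Theorem}
\begin{proof}
Take $w=u(t)$ in \eqref{eq:devi}, and add the inequality $\langle\nabla\Psi(v),u-\wh U\rangle+\Phi(u)-\Phi(\wh U)\le0$. This gives \eqref{eq:mono} with $\mE=\mE_\mP$. Both velocities are $K$--regular, so Proposition~\ref{prop:stab} yields the a posteriori estimates. The a priori ones follow from Lemma~\ref{lem:est}.
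\end{proof}

\begin{Remark}[optimality]
Neither exponent of $\tau$ can be increased with constants of this type. Take $\mH=\mR$, $\Psi(v)=v^2/2$, $\Phi(w)=\tau^{-\alpha}w^2/2$ and $u_0=\tau^\alpha$, so that $\xi_0=1$. On a uniform partition the error is $\tau^\alpha e_1(t/\tau)$, where $e_1$ is the error for $\tau=1$. It does not vanish identically on $(0,1)$, because the exact velocity is not constant there. Hence the maximal error is at least $c\tau^\alpha$ and, by \eqref{eq:hardy}, $[u-\wh U]_T^2\ge c\tau^{1+\alpha}$.
\end{Remark}

\subsection{Finsler norms}
Let $F$ be an equivalent, possibly asymmetric, norm on $\mH$. Assume that $\Psi=\frac12F^2$ satisfies (A1), is $C^2$ away from the origin, and has a bounded and Lipschitz Hessian on the unit sphere. Every smooth, strongly convex Minkowski norm on $\mR^d$ is of this kind. Condition (A2) fails at the origin unless $F$ is a Hilbert norm, but this matters only when the velocity vanishes.

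\begin{Theorem}[Finsler norms]\label{thm:finsler}
Let $\alpha\in(0,1)$, let $\Psi=\frac12F^2$ be as above, and let $u$ be a strong solution with $f=0$. One exists, for instance, if $\dim\mH<\infty$. Assume that $u(t)$ does not minimize $\Phi$ for any $t\in[0,T]$. Then $u$ is the only strong solution. Moreover, \eqref{eq:dep} holds for every other strong solution $\wt u$, and so do the estimates of Theorem~\ref{thm:error}, with constants that depend also on $\min_{[0,T]}\|D_c^\alpha u\|>0$.
\end{Theorem}
\begin{proof}
Existence follows from Remark~\ref{rem:compact}. By Theorem~\ref{thm:reg}, $v=D_c^\alpha u$ is continuous on $[0,T]$, and $v(t)=0$ would imply $0\in\partial\Phi(u(t))$. So $\min\|v\|>0$.

It suffices to verify \eqref{eq:B} with $\gamma=\alpha$, for this $v$ and an arbitrary $\wt v$. The Hessian is homogeneous of degree zero. Hence it is bounded, and
\[
\|D^2\Psi(x)-D^2\Psi(y)\|\le C\|x\|^{-\alpha}\|x-y\|^\alpha,\qquad x,y\ne0 .
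\]
We apply this with $x=\theta v(t)+(1-\theta)\wt v(t)$, and with $y$ the same expression at time $s$. The component of $x$ along $v(t)$ is a real affine function of $\theta$ that equals $\|v(t)\|$ at $\theta=1$. Since $\alpha<1$, it follows that $\int_0^1\|x\|^{-\alpha}\diff\theta\le C\|v(t)\|^{-\alpha}$. This proves \eqref{eq:B}.
\end{proof}

Applying the theorem on shorter intervals, we see that two solutions with the same initial datum coincide until they first reach a minimizer of $\Phi$.

\section{Forcing terms}\label{sec:forced}

\begin{Theorem}[well posedness: forcing terms]\label{thm:forced}
Let $\alpha$, $\Psi$, $\Phi$ and $u_0$ be as in Theorem~\ref{thm:wp}, and let $f\in W^{2,\infty}(0,T;\mH)$. Then \eqref{eq:flow} has a unique strong solution. For two sets of data,
\[
[u-\wt u]_T\le C\big(\|u_0-\wt u_0\|+\|f-\wt f\|_{L^2(0,T;\mH)}\big),
\]
where $C$ depends only on $\alpha$, $\Psi$, $T$, and bounds for $\|\xi_0\|$, $\|\wt\xi_0\|$, $\|f\|_{W^{2,\infty}}$ and $\|\wt f\|_{W^{2,\infty}}$.
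\end{Theorem}
\begin{proof}
We first show that the velocity of any strong solution is $K$--regular, with $K$ depending only on the quantities listed. We follow the proof of Theorem~\ref{thm:reg}, now with $\kappa=\|f'\|_{L^\infty}^2/m$ and
\begin{align*}
H&=\Phi(u)-\Phi(u_0)+g*(\Psi(v)-\langle f,v\rangle),\\
d_t(s)&=\fD(v(s),v(t))-\langle f(s)-f(t),v(s)-v(t)\rangle+\kappa(s-t)^2\ge\tfrac m4\|v(s)-v(t)\|^2,\\
R_t(s)&=\Psi^*(\eta(t))+\langle f(s)-f(t),v(t)\rangle+\kappa(s-t)^2 .
\end{align*}
Inequality \eqref{eq:touch} holds with
\[
Y_t=g*(\Psi(v)-\langle f,v\rangle)+\langle f(t)-\eta(t),g*v\rangle=g*d_t-g*R_t .
\]
We have $(g*R_t)'=g\zeta_t$, where $\zeta_t(r)=R_t(0)+r\int_0^1(1-\theta)^{\alpha-1}R_t'(\theta r)\diff\theta$. On $[0,T]$,
\[
|\zeta_t-\Psi^*(\eta(t))|+|\zeta_t'|\le C(1+\|v(t)\|).
\]
Since $\Psi^*(\eta)\ge\frac m2\|v\|^2$, there is $C_1$ such that $1+\|v(t)\|\le C_1+\zeta_t$ on $[0,T]$. Define
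\[
S(t)=\zeta_t(t)+\frac1{g(t)}\int_0^t|g'(t-s)|d_t(s)\diff s .
\]

In Step 1, the term $-\Psi^*(\eta(t))\Lambda_{0,\ell}G(t)$ becomes $-\Lambda_{0,\ell}(g*R_t)(t)$. It tends to $g(t)\zeta_t(t)$ and, by \eqref{eq:G}, it is bounded below by $-C_1g(t)/\alpha$. So Fatou's lemma still applies, and \eqref{eq:energy} holds with $S_0$ replaced by $\max_{[0,T]}\Psi^*(f-\xi_0)$. In Step 2, the bound on $\zeta_t'$ turns \eqref{eq:key} into
\[
0\le\int_t^rg(r-s)d_t(s)\diff s\le\int_t^r\big[S(t)-S(s)+C(C_1+S(t))(s-t)\big]g(s)\diff s .
\]
As before, this gives $S'\le C(C_1+S)$ in the sense of distributions. Since \eqref{eq:energy} bounds $S(0+)$, both $S$ and $v$ are bounded. For large $C_2$ the function $\frac4m(S(t)-C_2t)$ is then nonincreasing, and \eqref{eq:camp} holds with it. By Lemma~\ref{lem:crit}, $v$ is $K$--regular.

Stability and uniqueness now follow from Proposition~\ref{prop:stab} with $\mE=\|f-\wt f\|\|u-\wt u\|$, because $\|u-\wt u\|_{L^2}\le C[u-\wt u]_T$.

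For existence, let $\Phi_\lambda$ be the Moreau--Yosida regularization \cite{Brezis}. The maps $\nabla\Phi_\lambda$ and $(\nabla\Psi)^{-1}$ are globally Lipschitz, so Picard iteration provides a continuous solution of
\[
u_\lambda=u_0+g*v_\lambda,\qquad v_\lambda=(\nabla\Psi)^{-1}(f-\xi_\lambda),\qquad\xi_\lambda=\nabla\Phi_\lambda(u_\lambda).
\]
Since $\|\nabla\Phi_\lambda(u_0)\|\le\|\xi_0\|$, the velocities $v_\lambda$ are $K$--regular uniformly in $\lambda$. Hence the $\xi_\lambda$ are uniformly bounded. From $\xi_\lambda\in\partial\Phi(u_\lambda-\lambda\xi_\lambda)$ we see that $u_\lambda$ and $u_{\lambda'}$ satisfy \eqref{eq:mono} with $\mE=C(\lambda+\lambda')$. Proposition~\ref{prop:stab}, Lemma~\ref{lem:limit} and the closedness of $\partial\Phi$ give a strong solution as $\lambda\downarrow0$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We finish by showing that the exponent in \eqref{eq:threshold} is sharp, and that memory is essential. For $\alpha=1$ we read $D_c^\alpha u=u'$ and $g=1$. In the construction one coordinate serves as a clock, and a second component oscillates rapidly. Through the Hessian of $\Psi$, this oscillation allows the remaining components to grow out of zero with either sign.

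\begin{Theorem}[nonuniqueness]\label{thm:counter}
Let $\alpha\in(0,1)$ and $0<\gamma<\alpha/(2-\alpha)$. There are $\Psi:\mR^6\to\mR$ satisfying \textup{(A1)} and \textup{(A2)}, a convex Lipschitz function $\Phi:\mR^6\to\mR$, and $T>0$, such that \eqref{eq:flow} with $f=0$ and $u_0=0$ has two strong solutions that differ at every $t\in(0,T]$. For $\alpha=1$ the same holds with $\Psi\in C^\infty(\mR^6)$.
\end{Theorem}
\begin{proof}
If $\alpha=1$ we put $\gamma=1$. Throughout the proof $T$ is as small as needed.

\emph{Step 1: the dissipation.} Write $v=(p,q,z)\in\mR\times\mC\times(\mR\times\mC)$, with $z=(z_0,z_1)$ and the real scalar product on $\mC$. Let $\varrho=|(q,z)|$ and
\[
\Pi(q,z)=\varrho^{\gamma-1}z_0\langle q,z_1\rangle,\qquad\Psi(v)=\tfrac12|v|^2+\vartheta(\varrho/\delta)\Pi(q,z),
\]
where $\vartheta\in C_c^\infty(\mR)$ equals one on $[-1,1]$. The function $\Pi$ is homogeneous of degree $2+\gamma$ and smooth away from the origin; for $\gamma=1$ it is a polynomial. The Hessian of the second term of $\Psi$ is therefore $\gamma$--H\"older and of size $O(\delta^\gamma)$. For small $\delta$, (A1) and (A2) hold. Notice that $\Psi$ is even in $z$.

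\emph{Step 2: oscillatory integrals.} Let $k\ge6$ and $e(t)=\exp(it^{1-k}/(k-1))$, so that $e'=-it^{-k}e$. For $b\ge0$ let $\phi(t)=t^be(t)$. We claim that, for $t\le1/2$,
\begin{equation}\label{eq:osc}
|(g*\phi)(t)|\le Ct^{b+k\alpha},\qquad|(g*\phi)'(t)|\le Ct^{b-k(1-\alpha)} .
\end{equation}
Split the convolution at $a=t-t^k$. The part over $(a,t)$ is at most $t^bG(t^k)$. On $(0,a)$ the integrand is $ig(t-s)s^{b+k}e'(s)$, and $g(t-s)s^{b+k}$ is increasing in $s$. Integration by parts bounds this part by $2g(t^k)t^{b+k}$. For the derivative we use
\[
(g*\phi)'(t)=\int_0^ag'(t-s)\phi(s)\diff s+g(t-a)\phi(a)+\int_a^tg(t-s)\phi'(s)\diff s .
\]
The first term is treated by the same integration by parts, and the other two are estimated directly.

\emph{Step 3: the trajectories.} Let $\beta=k(1-\alpha/2)+1$, $p(t)=1-t$ and $q(t)=t^\beta e(t)$. Set $x=g*p$ and $y=g*q$. By \eqref{eq:osc},
\begin{equation}\label{eq:xy}
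x'=g-G\ge\tfrac34,\qquad|q'|\le Ct^{1-k\alpha/2},\qquad|y'|\le Ct^{1+k\alpha/2}.
\end{equation}
We define $z$ and $w=(w_0,w_1)=g*z$ by
\[
z=\big(t^{5k},-t^{5k-k\alpha/2}e\big)\quad\text{if }\alpha<1,\qquad\qquad w=\big(t^{5k},-it^{5k}e\big)\quad\text{if }\alpha=1 .
\]
The two solutions will be $u^\pm=(x,y,\pm w)$. Along them $\varrho/t^\beta\to1$ as $t\downarrow0$, and
\[
\eta^\pm=\nabla\Psi(D_c^\alpha u^\pm)=(p,\,q+\nabla_q\Pi,\,\pm\zeta),\qquad\zeta=z+\nabla_z\Pi,
\]
where $\nabla\Pi$ is evaluated at $(q(t),z(t))$.

In both cases $|z|\le Ct^{4k}$ and $|z'|\le Ct^{3k}$. The gradient of $\Pi$ vanishes on $\{z=0\}$. By homogeneity, we thus have $|\nabla\Pi|\le C|z|$ and $|(\nabla\Pi)'|\le C(\varrho^{-1}|q'||z|+|z'|)$. Together with \eqref{eq:osc}, this gives
\begin{equation}\label{eq:small}
|w|+|w'|+|\zeta|+|\zeta'|+|(\nabla_q\Pi)'|\le Ct^{3k}.
\end{equation}

The essential property is that, for large $k$,
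\begin{equation}\label{eq:gain}
\langle\zeta(t),w(t)\rangle\le-t^{10k}.
\end{equation}
To prove it we compute
\[
\langle\zeta,w\rangle=\varrho^{\gamma-1}w_0\langle q,z_1\rangle+\varrho^{\gamma-1}z_0\langle q,w_1\rangle+\big(1+(\gamma-1)\varrho^{-2}\Pi\big)\langle z,w\rangle .
\]
If $\alpha<1$, then $w_0=ct^{5k+\alpha}$ and $|w_1|\le Ct^{5k+k\alpha/2}$. The last two terms are $O(t^{10k})$. The first one is $-(c+o(1))t^{10k-\lambda}$, where
\[
\lambda=\tfrac k2\big(\alpha-\gamma(2-\alpha)\big)-\alpha-\gamma .
\]
Since $\gamma<\alpha/(2-\alpha)$, we can fix $k$ so large that $\lambda>0$. If $\alpha=1$, the three terms are $-t^{10k+1-k/2}$, $0$ and $10k\,t^{10k-1}$, and $k=6$ suffices.

\emph{Step 4: the energy.} We use Rockafellar's construction \cite{Rockafellar}. The function $\varphi(t)=-\int_0^t\langle\eta^\pm,(u^\pm)'\rangle\diff r$ does not depend on the sign. Define
\[
\Phi(X)=\sup\big\{\varphi(t)-\langle\eta^\sigma(t),X-u^\sigma(t)\rangle:\ t\in(0,T],\ \sigma=\pm\big\},
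\]
which is convex and Lipschitz. It suffices to show that, for all $s,t\in(0,T]$ and all signs $\sigma,\sigma'$,
\begin{equation}\label{eq:cyc}
\Delta=\varphi(s)-\varphi(t)+\langle\eta^\sigma(t),u^{\sigma'}(s)-u^\sigma(t)\rangle\ge0 .
\end{equation}
Indeed, then $\Phi(u^\pm(t))=\varphi(t)$ and $-\eta^\pm(t)\in\partial\Phi(u^\pm(t))$.

If $\sigma=\sigma'$, then $\Delta=\int_t^s\langle\eta^+(t)-\eta^+(r),(u^+)'(r)\rangle\diff r$. The first coordinate contributes $(r-t)x'(r)$ to the integrand. For the others, note that
\[
|q(t)-q(r)|\le C\big(1+r^{1-k\alpha/2}\big)|t-r| .
\]
This follows from \eqref{eq:xy} if $r/2<t<2r$, and otherwise from $|q(t)|\le t$. By \eqref{eq:xy} and \eqref{eq:small}, these coordinates contribute at most $Cr|t-r|\le\frac14|t-r|$ in absolute value. Hence $\Delta\ge\frac14(s-t)^2$.

If $\sigma\ne\sigma'$, then $\Delta$ contains the additional term $-2\langle\zeta(t),w(s)\rangle$. For $s\ge2t$ its modulus is at most $Cs^{6k}\le\frac14(s-t)^2$. For $s<2t$, \eqref{eq:small} and \eqref{eq:gain} bound it from below by
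\[
2t^{10k}-Ct^{6k}|s-t|\ge2t^{10k}-C^2t^{12k}-\tfrac14(s-t)^2\ge-\tfrac14(s-t)^2 .
\]
This proves \eqref{eq:cyc}. The two solutions differ because $w_0(t)>0$ for $t>0$.
\end{proof}

\begin{Remark}[rough forcing]\label{rem:rough}
For every $\alpha\in(0,1)$, uniqueness can fail with $\Psi\in C^\infty$ if $f$ is merely continuous. In the construction above take $\gamma=1$ and $\beta=1$. Then \eqref{eq:small} still holds, and so does \eqref{eq:gain}, now with $\lambda=k\alpha/2-1-\alpha$. Build $\Phi$ as in Step 4 from the components $(x,\pm w)$ alone, and let $f=(0,q+\nabla_q\Pi,0)$. Both $u^+$ and $u^-$ solve \eqref{eq:flow}. Thus the class of forcing terms allowed in \cite{LS} is too large for nonquadratic dissipation.
\end{Remark}

\end{document}
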